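\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{cheeger}{Theorem \ref{T:cheeger}}
\newtheorem*{profile}{Corollary \ref{C:genus}}
\newtheorem*{filling}{Theorem \ref{T:dim3}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Cheeger constants of surfaces by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Papasoglu's bound for the Cheeger constant of a
closed surface in terms of its area and genus. A single argument, using the
mod 2 degree and the coarea inequality, covers riemannian and simplicial
surfaces and gives the optimal order in the genus.

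We also derive his two applications, to isoperimetric profiles and to
fillings of 2-cycles. In the second one the almost linear bound improves to a
linear one.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed connected surface with a riemannian metric or a
triangulation. We write $A$ for area and $l$ for length; in the simplicial
case these count triangles and edges. A \emph{region} is a compact subsurface
with smooth boundary or, in the simplicial case, a finite union of triangles.
The Cheeger constant of $S$ is
$$h(S)=\inf\Big\{\frac{l(\bd\Omega)}{A(\Omega)}:\ \Omega\text{ a region},\
0<A(\Omega)\le \frac{A(S)}2\Big\}.$$

Papasoglu \cite[Proposition 2.3, Theorem 2.6]{Pa} proved in both settings
that $h(S)\sqrt{A(S)}$ is at most $16$ for a sphere, and at most
$4\cdot10^3g^2$ for an orientable surface of genus $g\ge1$. Our main purpose
is to give a short proof of the following statement.

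\begin{cheeger}
Let $S$ be a closed connected riemannian or simplicial surface, orientable or
not, and let $b=\dim H_1(S;\Z_2)$. Then
$$h(S)\le 9\sqrt{\frac{2b+3}{A(S)}}.$$
\end{cheeger}

This contains both of his bounds: for orientable surfaces $b=2g$, and we have
$9\sqrt3<16$ and $9\sqrt{4g+3}<24\sqrt g$ for $g\ge1$.

The order of this estimate is known, and there are three earlier approaches.
The proof in \cite{Pa} studies a shortest separating system of curves. It uses
Besicovitch's lemma for the sphere, and counts of disjoint arcs and curves in
higher genus. Balacheff and Sabourau \cite{BS} obtain the order $\sqrt{g+1}$
from Cheeger's inequality and the eigenvalue bounds of \cite{YY}, \cite{LY}.
Their deduction is brief, but those bounds rest on conformal structures, the
Riemann--Roch theorem and a balancing argument, and simplicial surfaces need
a further step. Finally, the simplicial case follows, up to the constant, by
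applying the separator theorem of \cite{LT}, \cite{GHT} to the dual graph.
The simplest proofs of that theorem known to us in arbitrary genus are those
of Eppstein \cite{Ep} and of Dujmovi\'c, Morin and Wood \cite{DMW}. They use
an embedded spanning tree, a dual spanning tree, Euler's formula and a
balanced splitting of a tree. To reach the riemannian case this way one must
also approximate the metric by a combinatorial one, as in \cite[\S3]{BS}.

We keep the plan of the separator proofs, but replace their topological part
by a parity count, Lemma \ref{L:parity}. This lemma holds for arbitrary
continuous paths, which may cross each other and the triangulation. It
therefore applies directly to riemannian geodesics, and the two settings and
all genera are treated at once. No extremal curve, conformal map, dual graph
or approximation of the metric is needed. The whole proof is in Section 2.

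The remaining sections deal with the applications given in \cite{Pa}. For a
surface $S$ of infinite area, the isoperimetric profile $I_S(t)$ is the
infimum of $l(\bd\Omega)$ over regions of area $t$. The next result is
\cite[Theorem 3.5, Corollary 3.6]{Pa}. It extends a theorem of Gromov on
simply connected surfaces.

\begin{profile}
Let $S$ be a connected surface of infinite area and finite genus. If
$I_S(t)\ge100\sqrt t$ on $[K,100K]$, then there is $\delta>0$ such that
$I_S(t)\ge\delta t$ for all $t\ge K$.
\end{profile}

The second application concerns the filling functions $FV_2$, $FV_3$ of a
simplicial complex, whose definitions are recalled in Section 4.

\begin{filling}
Let $X$ be a simplicial complex with $H_1(X)=H_2(X)=0$. Suppose that
$FV_2(n)\le Kn^2$, that $FV_3(n)=o(n^{3/2})$, and that all minimizers are
represented by surfaces of genus at most $g$. Then $FV_3(n)=O(n)$.
\end{filling}

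Under these hypotheses \cite[Theorem 4.1]{Pa} gives $o(n^{1+\epsilon})$ for
every $\epsilon>0$. We have not found the linear bound in the literature. For
related results in CAT(0) spaces see \cite{DLPS}, the linear inequality of
Peteranderl \cite{Pe} in finite asymptotic Nagata dimension, and Stadler's
superlinear examples \cite{St}, whose 2-cycles have unbounded genus.

\subsection{Outline of the proofs}

We cut $S$ along concentric circles spaced $w$ apart. For a good choice of
radii this costs length at most $A(S)/w$, and at most one of the resulting
shells has more than half of the area. By the parity lemma, $2b+3$ geodesics
from the center and a few short edges cut $S$ into pieces of at most half the
area. We use them only inside the large shell, where they cost about
$(2b+3)w$. Balancing the two costs proves Theorem \ref{T:cheeger}.

Combining circles with shortest paths is the idea of Lipton and Tarjan
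\cite{LT}. Equally spaced circles are used in \cite{AD}, \cite{Ep}, and in a
lemma of Norin in \cite[\S2]{DMW}. The number $2b+3$ appears, for
breadth-first search trees, in \cite[\S3]{DMW}. The proof of the parity lemma
adapts the coning argument of Gromov \cite{Gr}, a version of which was used to
bound $h$ for spheres in \cite[Proposition 4.4]{BS}.

The result on profiles follows by induction on the area. For Theorem
\ref{T:dim3} we follow the strategy of \cite{Pa}: an extremal cycle has no
cheap decomposition, while balls in its filling or a short cut of its surface
provide one. The linear bound comes from running this argument twice.

\section{Cheeger constants of closed surfaces}

In this section $S$ is closed and connected, $A=A(S)$,
$b=\dim H_1(S;\Z_2)$ and $N=2b+3$. In a triangulation we allow distinct edges
or triangles to have the same vertices.

We use singular chains with $\Z_2$ coefficients. A 2-chain $c$ has a
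\emph{degree} at each point $y$ not on $\bd c$, namely its class in
$H_2(S,S-y;\Z_2)=\Z_2$. The degree is additive in $c$ and locally constant in
$y$, so the degree of a 2-cycle is constant. The sum $[S]$ of the triangles
of a triangulation has degree 1. We call the set of points where $c$ has
degree 1 the \emph{inside} of $c$.

\begin{Lem}\label{L:parity}
Let $\mu$ be a finite Borel measure on $S$, and call a set \emph{light} if its
measure is at most $\mu(S)/2$. Take a triangulation of $S$ with light
triangles, a vertex $x$, and any path $\gamma_v$ from $x$ to each vertex $v$.
Then there is a union $\Lambda$ of at most $b+3$ edges and at most $N$ of the
paths $\gamma_v$ such that all components of $S-\Lambda$ are light.
\end{Lem}

\begin{proof}
Each edge $e=uv$ gives a 1-cycle $z_e=\gamma_u+e+\gamma_v$. Choose edges
$e_1,\dots,e_k$, $k\le b$, such that the classes $[z_{e_i}]$ form a basis of
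the subspace of $H_1(S;\Z_2)$ spanned by all the $[z_e]$. For each edge $e$
there are unique coefficients $a_i(e)\in\Z_2$ for which we can write
$$z_e+\sum_i a_i(e)z_{e_i}=\bd c_e .$$
The chains $c_e$ and $c_e+[S]$ have the same boundary and disjoint insides,
so we may choose $c_e$ with light inside.

Let $\tau$ be a triangle with sides $e,e',e''$. Then
$z_e+z_{e'}+z_{e''}=\bd\tau$ is null-homologous, so
$a_i(e)+a_i(e')+a_i(e'')=0$ for every $i$. Hence
$$C_\tau=\tau+c_e+c_{e'}+c_{e''}$$
is a 2-cycle. Every edge lies in two triangles, so $\sum_\tau C_\tau=[S]$.
Therefore some $C_\tau$ has degree 1.

For this $\tau$, let $\Lambda$ consist of the edges $e,e',e'',e_1,\dots,e_k$
and the paths $\gamma_v$ to their endpoints, of which there are at most
$2k+3$. The boundaries of $\tau,c_e,c_{e'},c_{e''}$ lie in $\Lambda$. On a
component of $S-\Lambda$ the degrees of these four chains are thus constant,
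and their sum is 1. So the component lies inside one of them, and is light.
\end{proof}

Fix a point $x$, a vertex in the simplicial case. In the riemannian case let
$B(r)$ be the closed ball of radius $r$ about $x$. In the simplicial case
define the \emph{level} of a simplex as the largest edge distance from $x$ to
one of its vertices, and let $B(r)$ be the union of the triangles of level at
most $r$. For $r<0$ the set $B(r)$ is empty. We need two facts:
\begin{enumerate}
\item[(a)] $\int_0^\infty l(\bd B(r))\,dr\le A$.
\item[(b)] A shortest path from $x$ meets $B(r+w)-B(r)$ in length at most $w$
in the riemannian case, and at most $w+1$ in the simplicial case.
\end{enumerate}
In the riemannian case length means 1-dimensional Hausdorff measure, (a) is
the coarea inequality for the 1-lipschitz function $d(x,\cdot)$, and (b) is
clear. In the simplicial case each edge of $\bd B(r)$ is a side of a triangle
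of level $\lfloor r\rfloor+1$, and is the only side of that triangle of level
at most $r$. This gives (a). Both triangles containing the $j$th edge of a
shortest path from $x$ have level $j$, which gives (b).

\begin{Prop}\label{P:cut}
In the simplicial case assume that $A\ge4N$. There is an open set
$D\subset S$, whose boundary is made of edges in the simplicial case, with
$$\frac A3\le A(D)\le\frac A2,\qquad l(\bd D)\le3\sqrt{NA}.$$
\end{Prop}

\begin{proof}
Put $w=\sqrt{A/N}$. Take a triangulation with $x$ as a vertex, edges of length
at most $w/2$ and triangles of area at most $A/2$. In the simplicial case the
given one will do, since $w\ge2$. Let $\Lambda$ be given by Lemma
\ref{L:parity}, where $\mu$ is the area and the $\gamma_v$ are shortest paths.

By (a) there is $s\in[0,w)$ such that
$\Gamma_0=\bigcup_{j\ge0}\bd B(s+jw)$ has length at most $A/w$. The shells
$B(s+jw)-B(s+jw-w)$, $j\ge0$, partition $S$. Let $W$ be a shell of largest
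area, so that all the other shells are light, and consider the closed set
$$\Gamma=\Gamma_0\cup(\Lambda\cap W).$$
A component of $S-\Gamma$ lies in a single shell. If that shell is $W$, it
also lies in a component of $S-\Lambda$. In either case it is light. By (b),
$$l(\Gamma)\le\frac Aw+N\,\frac{3w}2+(b+3)\,\frac w2\le\frac Aw+2Nw
=3\sqrt{NA}.$$

If some component of $S-\Gamma$ has area at least $A/3$, let it be $D$.
Otherwise collect components until their total area first reaches $A/3$. This
total is less than $2A/3$, and we let $D$ be the smaller of their union and
the union of the remaining components. In both cases $\bd D\subset\Gamma$.
\end{proof}

To pass to smooth boundaries we use the standard \emph{smoothing} of sets of
finite perimeter (\cite[Proposition 3.62, Theorem 3.42]{AFP}; see \cite{MPPP}
for manifolds). If $U$ is a relatively compact open set in a riemannian
surface and $l(\bd U)<\infty$, then any neighborhood of $\overline U$ contains
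regions $U_j$ with $A(U_j)\to A(U)$ and $\limsup l(\bd U_j)\le l(\bd U)$.

\begin{Thm}\label{T:cheeger}
Every closed connected riemannian or simplicial surface $S$ satisfies
$h(S)\le9\sqrt{(2b+3)/A(S)}$.
\end{Thm}

\begin{proof}
The set $D$ of Proposition \ref{P:cut} has $l(\bd D)/A(D)\le9\sqrt{N/A}$. In
the simplicial case we take its closure. In the riemannian case we smooth it,
passing to the complement whenever the area exceeds $A/2$. There remains the
case of a simplicial surface with $A<4N$, where a single triangle gives
$h(S)\le3<9\sqrt{N/A}$.
\end{proof}

\begin{Rem}
In the riemannian case the edges may be taken arbitrarily short, which
replaces 9 by 6. The spectral method gives a somewhat better constant for
orientable surfaces. The order $\sqrt b$ is optimal, because there are
hyperbolic surfaces of arbitrarily large genus with $h$ bounded away from
zero. For both points see \cite[\S4]{BS}.
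\end{Rem}

\section{Isoperimetric profiles of non-compact surfaces}

We first note a relative form of Proposition \ref{P:cut}.

\begin{Lem}\label{L:relative}
Let $\Omega$ be a region of area $t$ in a closed connected surface, with
$t\ge4N$ in the simplicial case. Then $\Omega$ can be cut into two parts
$\Omega_1,\Omega_2$ with areas in $[t/3,2t/3]$ such that
$$l(\bd\Omega_1)+l(\bd\Omega_2)\le l(\bd\Omega)+6\sqrt{Nt}.$$
\end{Lem}

\begin{proof}
Repeat the proof of Proposition \ref{P:cut} with the same balls and shortest
paths, but count only the area and the length lying in $\Omega$. In the
simplicial case count an edge only when both of its triangles are in
$\Omega$. The proof of (a) now gives the bound $t$, while (b) and Lemma
\ref{L:parity} still apply. We obtain $\Gamma$, of counted length at most
$3\sqrt{Nt}$, and a division of its complement into two open sets, each
meeting $\Omega$ in area at least $t/3$. These define $\Omega_1,\Omega_2$.
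Outside the counted part of $\Gamma$, the boundaries of $\Omega_1,\Omega_2$
lie in $\bd\Omega$ and have no length in common.
\end{proof}

For the rest of this section $S$ is a connected riemannian or simplicial
surface of infinite area. If $S$ has boundary, $l(\bd\Omega)$ includes any
part of $\bd\Omega$ on $\bd S$. In the riemannian case we may then delete
$\bd S$, since regions can be pushed slightly inwards. In the simplicial case
$t$ is an integer and we take $K\ge1$, as a smaller $K$ makes the hypothesis
below false or empty. A region is \emph{planar} if it has a neighborhood
which embeds in the sphere.

\begin{Thm}\label{T:planar}
Suppose that $K>0$ and $I_S(t)\ge100\sqrt t$ on $[K,100K]$. Then every planar
region $\Omega$ of area $t\ge K$ satisfies
$$l(\bd\Omega)\ge\phi(t):=50\sqrt t+\frac{5t}{\sqrt K}.$$
In particular $I_S(t)\ge5t/\sqrt K$ for $t\ge K$ if $S$ is a plane with holes.
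\end{Thm}

\begin{proof}
We prove this for $t\le100K(4/3)^j$ by induction on $j$. For $j=0$ we have
$\phi(t)\le100\sqrt t$. Let $t>100K$. Embed $\Omega$ in a sphere, extend its
metric or triangulation, and apply Lemma \ref{L:relative} with $N=3$. The
areas $t_1,t_2$ of the two parts lie strictly between $K$ and $3t/4$, so the
induction hypothesis applies to them, after smoothing. Since
$t_1,t_2\ge t/3$, we have $\sqrt{t_1}+\sqrt{t_2}\ge\frac43\sqrt t$. Hence
$$l(\bd\Omega)\ge\phi(t_1)+\phi(t_2)-6\sqrt{3t}
\ge\phi(t)+\Big(\frac{50}3-6\sqrt3\Big)\sqrt t\ge\phi(t).\qedhere$$
\end{proof}

\begin{Cor}\label{C:genus}
If $S$ has finite genus and $I_S(t)\ge100\sqrt t$ on $[K,100K]$, then there is
$\delta>0$ such that $I_S(t)\ge\delta t$ for all $t\ge K$.
\end{Cor}

\begin{proof}
Choose a compact set whose complement embeds in the sphere, and a region $C$
containing it in its interior. If $\Omega$ has area $t>A(C)+K$, then Theorem
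\ref{T:planar}, applied to $\Omega-C$ after smoothing, gives
$$l(\bd\Omega)+l(\bd C)\ge5\,(t-A(C))/\sqrt K.$$
So $I_S(t)\ge t/\sqrt K$ for all $t$ beyond some $T$. It remains to bound
$I_S$ away from zero on $[100K,T]$.

In the simplicial case $I_S\ge1$. In the riemannian case suppose that regions
$\Omega_j$ have areas in $[100K,T]$ and $l(\bd\Omega_j)\to0$. Take a connected
region $C'$ of area greater than $2T$ with $C$ in its interior. The relative
isoperimetric inequality in $C'$, that is, the positivity of its Cheeger
constant, gives $A(\Omega_j\cap C')\to0$. By Fubini's theorem in a collar of
$\bd C$, there are regions $C\subset C_j\subset C'$ with
$l(\Omega_j\cap\bd C_j)\to0$. The sets $\Omega_j-C_j$ are planar, eventually
have area greater than $K$, and have boundary length tending to zero. This
contradicts Theorem \ref{T:planar}.
\end{proof}

\section{Filling inequalities in dimension 3}

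Let $X$ be a simplicial complex with $H_1(X)=H_2(X)=0$. Chains are now
simplicial with integer coefficients, and $|Z|$ is the sum of the absolute
values of the coefficients of $Z$. The filling volume of a $k$-cycle $Z$ is
the least $|R|$ with $\bd R=Z$. Its supremum over $k$-cycles with $|Z|\le n$
is $FV_{k+1}(n)$. We write $F=FV_3$. A 2-cycle attaining this supremum for
some $n$ is a \emph{minimizer}.

A 2-cycle $Z$ is \emph{represented} by a closed oriented surface $\Sigma$ if
$\Sigma$ is glued from $|Z|$ triangles and has a simplicial map to $X$ taking
its fundamental cycle to $Z$ (see \cite[\S2.1]{Ha}).

\begin{Thm}\label{T:dim3}
Suppose that $FV_2(n)\le Kn^2$ for all $n$, that $F(n)=o(n^{3/2})$, and that
every minimizer is represented by a surface of genus at most $g$. Then
$F(n)=O(n)$.
\end{Thm}

The proof compares two lemmas about the following notion.

\begin{Def}
The \emph{excess} of a decomposition $Z=Z'+Z''$ into 2-cycles is
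$|Z'|+|Z''|-|Z|$. Let $c=1/100$ and $1/2<\theta\le1$. We call $Z$
\emph{$\theta$-tight} if every decomposition has excess at least
$c\min(|Z'|,|Z''|)^\theta$.
\end{Def}

\begin{Lem}\label{L:exist}
Let $\psi$ be a positive increasing function on $[1,\infty)$ such that
$1-\psi(p)/\psi(3p/2)\ge c\,p^{\theta-1}$ for all $p$. If $F$ is finite and
$F(n)/(n\psi(n))$ is unbounded, then there are $\theta$-tight minimizers of
arbitrarily large area.
\end{Lem}

\begin{proof}
There are arbitrarily large $n$ at which $F(n)/(n\psi(n))$ exceeds all its
earlier values. A minimizer $Z$ for such an $n$ has $|Z|=n$. Consider a
decomposition of $Z$ with areas $p\le q$ and excess $d=p+q-n$. We may assume
that $p\ge1$. If $q\ge n$ or $p>2n/3$, then $d\ge p/2\ge cp^\theta$.
Otherwise $F(n)\le F(p)+F(q)$ and the choice of $n$ give
$n\psi(n)\le p\psi(p)+q\psi(n)$. So
$d\ge p\,(1-\psi(p)/\psi(n))\ge cp^\theta$.
\end{proof}

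\begin{Lem}\label{L:bounded}
If $FV_2(n)\le Kn^2$ and $F(n)=o(n^{2\theta-1/2})$, then the $\theta$-tight
cycles represented by surfaces of genus at most $g$ have bounded area.
\end{Lem}

\begin{proof}
Let $Z$ be such a cycle, with $n=|Z|$ large. We first bound its diameter. Let
$R$ be a least filling of $Z$ and $x$ a vertex of $Z$. Define levels as in
Section 2, using the edge distance from $x$ in $X$. For an integer $r\ge1$ let
$R_r,Z_r$ be the parts of $R,Z$ of level at most $r$, and put $V(r)=|R_r|$.

A tetrahedron of level greater than $r$ has at most one face of level at most
$r$, and if it has one, its level is $r+1$. Therefore
$$Z':=\bd R_r=Z_r-J,\qquad Z'':=Z-Z'=(Z-Z_r)+J,$$
where $J$ consists of triangles of level at most $r$ and
$|J|\le V(r+1)-V(r)$. This decomposition has excess at most $2|J|$.

Suppose that $|Z_r|\le n/2$, and put $k=\min(|Z'|,n)$. The chain $R_r$ is a
least filling of $Z'$, since otherwise we could improve $R$. It is non-zero,
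since $x$ is a vertex of $R$. So $k\ge1$, and $V(r)\le F(k)$ because also
$V(r)\le|R|\le F(n)$. As $|Z''|\ge n/2$, tightness gives
$2|J|\ge c(k/2)^\theta$. Thus if $2^{j-1}<k\le2^j$, then
$$V(r)\le F(2^j),\qquad V(r+1)-V(r)\ge\frac c8\,2^{j\theta}.$$
Since $V$ is non-decreasing, we can count the radii $r$ belonging to each $j$.
In all, the number of $r\ge1$ with $|Z_r|\le n/2$ is at most
$$\sum_{1\le2^j<2n}\Big(1+\frac{8F(2^j)}{c\,2^{j\theta}}\Big)
=o(n^{\theta-1/2}).$$
Let $\rho$ be the least integer exceeding this sum. Then $|Z_\rho|>n/2$ for
every choice of $x$. Any two of these chains share a triangle, so any two
vertices of $Z$ are at distance at most $2\rho$ in $X$.

It follows that a closed edge path of length $m$ with vertices in $Z$ has a
filling of area at most $50K\rho m$. This is clear if $m\le\rho$. Otherwise
divide the path into at most $2m/\rho$ arcs of length at most $\rho$, and join
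their endpoints to one vertex of $Z$ by shortest paths. This writes it as a
sum of at most $2m/\rho$ cycles of length at most $5\rho$.

The surface representing $Z$ is connected, since otherwise $Z$ would have a
non-trivial decomposition of excess zero. Proposition \ref{P:cut}, applied to
this surface, gives a chain $P$ with
$$\frac n3\le|P|\le\frac n2,\qquad |Z-P|=n-|P|,\qquad
|\bd P|\le3\sqrt{(4g+3)n}.$$
The cycle $\bd P$ is a sum of closed edge paths in $Z$ of total length
$|\bd P|$. So $\bd P=\bd Q$ with $|Q|\le50K\rho\,|\bd P|=o(n^\theta)$. The
decomposition $Z=(P-Q)+(Z-P+Q)$ has excess at most $2|Q|$, and both terms have
area at least $n/3-|Q|$. For large $n$ this contradicts tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim3}]
The function $F$ is finite, being non-decreasing and $o(n^{3/2})$. Since
$1-(2/3)^{1/10}>2c$, the condition on $\psi$ in Lemma \ref{L:exist} holds for
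both pairs
$$\theta=1,\quad\psi(p)=p^{1/10}\qquad\text{and}\qquad
\theta=\frac9{10},\quad\psi(p)=2-p^{-1/10}.$$
With the first pair, Lemmas \ref{L:exist} and \ref{L:bounded} give
$F(n)=O(n^{11/10})$. In particular $F(n)=o(n^{13/10})$, so Lemma
\ref{L:bounded} applies with $\theta=9/10$. The second pair now shows that
$F(n)/(n\psi(n))$ is bounded, and here $\psi<2$.
\end{proof}

\begin{Rem}
When $\theta=1$, the proof of Lemma \ref{L:bounded} only needs
$\limsup F(n)/n^{3/2}$ to be smaller than a positive constant depending on $K$
and $g$. So the linear bound also holds under the weaker hypothesis of
\cite[Theorem 4.2]{Pa}.
\end{Rem}

\end{document}
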